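\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Energy-critical NLS on a constant background]{A short proof of global well-posedness for the energy-critical Gross--Pitaevskii and cubic-quintic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip, Oh, Pocovnicu, and Vi\c{s}an proved that the Gross--Pitaevskii equation on $\R^4$ and the cubic-quintic NLS on $\R^3$, with non-vanishing boundary conditions, are unconditionally globally well-posed in their energy spaces. We give one short proof of both results. Like the original, it starts from the spacetime bounds for the pure-power energy-critical NLS. A single contraction in a weighted norm then replaces the critical local theory, the perturbation lemma, and the induction over time intervals.
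\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two nonlinear Schr\"odinger equations (NLS) whose solutions approach a non-zero constant at spatial infinity and whose leading nonlinear term is energy-critical. Their global well-posedness is due to Killip, Oh, Pocovnicu, and Vi\c{s}an \cite{KOPV}. Our purpose is to simplify the proof.

The first is the Gross--Pitaevskii equation
\begin{equation}\label{GP}
i\partial_t u+\Delta u=(|u|^2-1)u,\qquad (t,x)\in\R\times\R^4,
\end{equation}
whose Hamiltonian is the Ginzburg--Landau energy $\int \frac12|\nabla u|^2+\frac14(|u|^2-1)^2\,dx$. In dimensions up to three the equation is subcritical, and the Cauchy problem was treated by Zhidkov \cite{Zhidkov}, B\'ethuel and Saut \cite{BS}, Gallo \cite{Gallo}, and G\'erard \cite{G1,G2}. G\'erard also solved the four-dimensional problem for small energy and described the functions of finite energy. On $\R^4$ these are the functions $\alpha(1+v)$, where $\alpha$ is a constant of modulus one and $v$ belongs to the real Banach space
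\begin{equation}\label{space}
\begin{gathered}
\E(\R^n):=\{v\in L^4(\R^n;\C):\ \nabla v\in L^2,\ \Re v\in L^2\},\\
\|v\|_{\E}:=\|\nabla v\|_{L^2}+\|v\|_{L^4}+\|\Re v\|_{L^2}.
\end{gathered}
\end{equation}
The phase $\alpha$ does not change in time (Remark~\ref{R:phase}), so gauge invariance lets us take $\alpha=1$, as in \cite{KOPV}. Throughout, equations are understood in the sense of distributions.

\begin{theorem}\label{T:GP}
For each $v_0\in\E=\E(\R^4)$, equation \eqref{GP} has a solution $u=1+v$ with $v\in C(\R;\E)$ and $v(0)=v_0$. On any interval $I\ni0$, it is the only solution with $v\in C(I;\E)$ and this initial value. For each $\tau>0$, the map $v_0\mapsto v$ is Lipschitz from bounded subsets of $\E$ to $C([-\tau,\tau];\E)$.
\end{theorem}

The second equation is the cubic-quintic NLS
\[
i\partial_tu+\Delta u=\alpha_1u-\alpha_3|u|^2u+\alpha_5|u|^4u,\qquad (t,x)\in\R\times\R^3,
\]
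with positive coefficients satisfying $\alpha_3^2>4\alpha_1\alpha_5$. At infinity, $|u|^2$ is to approach the larger of the two roots $r_0^2>r_1^2$ of $\alpha_1-\alpha_3s+\alpha_5s^2$. Dividing $u$ by $r_0$ and rescaling spacetime brings the equation to the form
\begin{equation}\label{CQ}
i\partial_tu+\Delta u=(|u|^2-1)(|u|^2-1+\gamma)u,\qquad \gamma=1-r_1^2/r_0^2\in(0,1).
\end{equation}
The energy space chosen for this problem in \cite{KOPV} is $1+\E(\R^3)$.

\begin{theorem}\label{T:CQ}
For every $\gamma\in(0,1)$, all conclusions of Theorem~\ref{T:GP} hold for equation \eqref{CQ}, with $\E=\E(\R^3)$.
\end{theorem}

These are Theorems 1.1 and 1.3 of \cite{KOPV}, with the dependence on the data made explicit. The proof there follows Tao, Vi\c{s}an, and Zhang \cite{TVZ}. It compares $v$ with the solution $w$ of the defocusing energy-critical NLS having the same data, which obeys global spacetime bounds by \cite{CKSTT,RV}. The comparison has three layers:
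\begin{enumerate}
\item[(i)] a local theory, in which the lifespan depends on the profile of $v_0$;
\item[(ii)] a long-time perturbation lemma \cite{KV,TV}, itself proved by iterating a short-time version;
\item[(iii)] an induction over intervals $I_j$ on which $w$ is small, with a continuity argument and an application of (ii) at each step.
\end{enumerate}
Later work has kept this perturbative scheme. See \cite{KMV} for a larger energy space, \cite{CL} for a stochastic version, and the discussion of the critical case in \cite{AHM}.

We also take the spacetime bounds for $w$ as given. Together with the Strichartz estimates, they are the only results on Schr\"odinger equations that we quote. We use none of (i)--(iii). Instead, we observe that the ordinary Picard iteration for $v$, if started at $w$, converges on a time interval that depends only on $\|v_0\|_\E$. To see this, we give the interval $I_j$ the weight $2^{-j}$. The Duhamel integral over $I_j$ affects only the intervals from $I_j$ onward, and their total weight is at most $2\cdot2^{-j}$. Hence the Duhamel map is a contraction near $w$, however many intervals there are. This is Proposition~\ref{P:local}, which gives existence, the uniform lifespan, and Lipschitz dependence at once.

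We also choose a space in which the whole nonlinearity lies in $L^1_tH^1_x$. One product estimate then covers the nonlinear terms of both equations. It also gives continuity in $\E$ and a brief justification of energy conservation.

Several ingredients are borrowed. The comparison with $w$, carried out one subinterval after another, goes back to Zhang \cite{Zhang} and to \cite{TVZ}. Our weight is a discrete form of Bielecki's norm \cite{Bielecki} for ordinary differential equations. The fact that $e^{it\Delta}f-f\in H^1$ when $\nabla f\in L^2$ comes from \cite{G1}, and multilinear estimates in $L^1_tL^2_x$ appear in \cite{CKSTT,RV}. The modified energy $M$ of Subsection~\ref{S:energy}, and the use of Gronwall's inequality to control it, are from \cite{KOPV}. Uniqueness is proved by the usual endpoint Strichartz argument; compare \cite[Chapter 4]{Caz}, \cite[\S16]{CKSTT}, \cite{KOPV}, and \cite[\S2.2]{CHS}.

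\section{Notations and Basic Estimates}

\subsection{Notations}
We treat the two equations together, using the following parameters:
\[
\begin{array}{l|cccccc}
 & n & \beta & \gamma & q & r & r^*\\ \hline
\text{Gross--Pitaevskii} & 4 & 0 & 1 & 3 & 3 & 12\\
\text{cubic-quintic} & 3 & 1 & \text{as in \eqref{CQ}} & 5 & 30/11 & 30
\end{array}
\]
In both cases,
\begin{equation}\label{exponents}
q+1=\frac{2n}{n-2},\qquad \frac2q+\frac nr=\frac n2,\qquad
\frac1{r^*}=\frac1r-\frac1n,\qquad \frac{q-1}{r^*}+\frac1r=\frac12 .
\end{equation}
Constants implicit in $\lesssim$ depend only on $n$ and $\gamma$. We write $\langle f,g\rangle=\Re\int f\bar g\,dx$, also for the pairing of $H^{-1}$ with $H^1$.

Put $u=1+v$ and $\rho:=|u|^2-1=|v|^2+2\Re v$. Then \eqref{GP} and \eqref{CQ} both read
\begin{equation}\label{eq}
i\partial_tv+\Delta v=F(v):=(\gamma\rho+\beta\rho^2)(1+v).
\end{equation}
The function $F(v)$ is the sum of $2\gamma\Re v$ and monomials in $v,\bar v$ of degrees $2,\dots,q$. Its part of degree $q$ is $|v|^{q-1}v$, so
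\[
R(v):=F(v)-|v|^{q-1}v
\]
has degree at most $q-1$.

By a \emph{solution} on an interval $I\ni0$ we mean a function $v\in C(I;\E)$ that satisfies \eqref{eq}. Sobolev embedding gives $H^1\subset\E\subset L^4\cap L^{q+1}$. A monomial of degree $k\in[2,q]$ is therefore continuous from $\E$ to $L^2$ if $2k\le q+1$, and to $L^{(q+1)/k}$ otherwise. These spaces embed in $H^{-1}$, so $F:\E\to H^{-1}$ is continuous. Thus every solution satisfies
\begin{equation}\label{reg}
\partial_tv\in C(I;H^{-1})\qquad\text{and}\qquad v-v(0)\in C(I;H^1).
\end{equation}
The second statement follows from the first, because $\|f\|_{H^1}\lesssim\|f\|_{H^{-1}}+\|\nabla f\|_{L^2}$.

\begin{remark}\label{R:phase}
Suppose that $u=\alpha(t)(1+v(t))$ solves \eqref{GP}, where $\alpha$ is continuous, $|\alpha|=1$, and $v\in C(I;\E)$. As above, $\partial_tu\in C(I;H^{-1})$. The constant function $\alpha(t)-\alpha(0)$ then belongs to $H^{-1}+L^4$, and so it vanishes.
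\end{remark}

Denote the Duhamel integral by
\[
\D g(t):=-i\int_0^te^{i(t-s)\Delta}g(s)\,ds .
\]
A pair $(p,m)$ is \emph{admissible} if $2\le p\le\infty$ and $\frac2p+\frac nm=\frac n2$. We will use the pairs $(\infty,2)$, $(q,r)$, and $(2,q+1)$.

\begin{lemma}[Strichartz estimates, \cite{KT}]\label{L:Str}
If $(p,m)$ and $(\tilde p,\tilde m)$ are admissible, then on $[0,T]\times\R^n$ we have, uniformly in $T>0$,
\[
\|e^{it\Delta}f\|_{L^p_tL^m_x}\lesssim\|f\|_{L^2},\qquad
\|\D g\|_{L^p_tL^m_x}\lesssim\|g\|_{L^{\tilde p'}_tL^{\tilde m'}_x}.
\]
\end{lemma}

The contraction will take place in the Banach space $X(I):=L^q(I;Y)$, where
\[
Y:=\{f\in\E:\nabla f\in L^r\},\qquad \|f\|_Y:=\|f\|_\E+\|\nabla f\|_{L^r}.
\]

\subsection{Linear and nonlinear estimates}

\begin{lemma}\label{L:lin}
Let $I=[0,T]$ with $T\le1$, let $f\in\E$, and let $g\in L^1(I;H^1)$. Then $z:=e^{it\Delta}f+\D g$ belongs to $C(I;\E)$, and
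\[
\|z\|_{L^\infty(I;\E)}+\|z\|_{X(I)}\lesssim\|f\|_\E+\|g\|_{L^1(I;H^1)}.
\]
\end{lemma}

\begin{proof}
For $t\in I$ we have $|e^{-it|\xi|^2}-1|\le2\min(1,|\xi|)$. By Plancherel and dominated convergence, $e^{it\Delta}f-f$ lies in $C(I;H^1)$ with norm $\lesssim\|\nabla f\|_{L^2}$. Also, $\D g$ lies in $C(I;H^1)$ with norm at most $\|g\|_{L^1(I;H^1)}$. As $H^1\subset\E$ and $T\le 1$, this controls $z$ in $C(I;\E)$ and in $L^q(I;\E)$. Lemma~\ref{L:Str} controls $\nabla z$ in $L^q_tL^r_x$.
\end{proof}

\begin{lemma}\label{L:nonlin}
The functions $F$ and $R$ map $Y$ into $H^1$, and
\begin{align}
\|F(f)-F(g)\|_{H^1}&\lesssim(1+\|f\|_Y+\|g\|_Y)^{q-1}\|f-g\|_Y,\label{Fest}\\
\|R(f)\|_{H^1}&\lesssim(1+\|f\|_Y)^{q-1}.\label{Rest}
\end{align}
\end{lemma}

\begin{proof}
The linear term obeys $\|\Re f\|_{H^1}\lesssim\|f\|_Y$. It therefore suffices to show that
\[
\|f_1\cdots f_k\|_{H^1}\lesssim\|f_1\|_Y\cdots\|f_k\|_Y\qquad\text{for }2\le k\le q.
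\]
Let $m_k=\frac{k-1}{q-1}r^*$. By H\"older's inequality and \eqref{exponents},
\[
\|f_1\cdots f_k\|_{L^2}\le\prod_{j}\|f_j\|_{L^{2k}},\qquad
\|\nabla(f_1\cdots f_k)\|_{L^2}\le\sum_{l}\|\nabla f_l\|_{L^r}\prod_{j\ne l}\|f_j\|_{L^{m_k}}.
\]
Both $2k$ and $m_k$ lie in $[4,r^*]$, and $Y\subset L^4\cap L^{r^*}$ by Sobolev embedding.
\end{proof}

\subsection{The energy-critical NLS}
The next theorem is due to Colliander, Keel, Staffilani, Takaoka, and Tao for $n=3$ \cite[Theorem 1.1 and Lemma 3.12]{CKSTT}, and to Ryckman and Vi\c{s}an for $n=4$ \cite[Theorem 1.1 and \S3]{RV}.

\begin{theorem}\label{T:crit}
For every $A>0$ there is $C(A)<\infty$ with the following property. If $w_0\in\dot H^1(\R^n)$ and $\|\nabla w_0\|_{L^2}\le A$, then there exists $w\in C(\R;\dot H^1)$ such that
\begin{equation}\label{w}
w=e^{it\Delta}w_0+\D(|w|^{q-1}w)
\end{equation}
and $\|w\|_{L^{2q}_{t,x}(\R\times\R^n)}+\|\nabla w\|_{L^q_tL^r_x(\R\times\R^n)}\le C(A)$.
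\end{theorem}

By \eqref{exponents} and the H\"older and Sobolev inequalities, this solution obeys
\[
\big\||w|^{q-1}w\big\|_{L^1([0,1];H^1)}\lesssim\|w\|^q_{L^{2q}_{t,x}}+\|\nabla w\|^q_{L^q_tL^r_x}\lesssim C(A)^q.
\]
If moreover $\|w_0\|_\E\le A$, we may apply Lemma~\ref{L:lin} to \eqref{w}. We obtain $w\in X([0,1])$ and, for some $L=L(A)$,
\begin{equation}\label{wbound}
\int_0^1(1+\|w(t)\|_Y)^q\,dt\le L^q .
\end{equation}

\section{Global Well-Posedness of the Two Equations}

We now prove Theorems~\ref{T:GP} and~\ref{T:CQ}. We first establish an a priori bound in $\E$, then global existence, and finally uniqueness.

\subsection{Energy estimates}\label{S:energy}
Write $v=a+ib$ with $a,b$ real. The Hamiltonian of \eqref{eq} is
\[
E(v):=\int_{\R^n}\tfrac12|\nabla v|^2+\tfrac\gamma4\rho^2+\tfrac\beta6\rho^3\,dx .
\]
The map $v\mapsto\rho$ is a continuous quadratic polynomial from $\E$ to $L^2$, and also to $L^3$ when $n=3$. Hence $E$ is smooth on $\E$ and bounded on bounded sets, and
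\[
E'(v)h=\langle-\Delta v+F(v),h\rangle\qquad\text{for }h\in H^1.
\]
To compensate for the sign of $\rho^3$, we follow \cite{KOPV} and use
\[
M(v):=E(v)+2\|a\|_{L^2}^2 .
\]

\begin{lemma}\label{L:coercive}
For all $v\in\E$,
\[
\int_{\R^n}|\nabla v|^2+a^2+|v|^4+\rho^2+\beta|\rho|^3\,dx\lesssim M(v).
\]
\end{lemma}

\begin{proof}
We have $\rho\ge-1$ and $\rho\ge2a$, so $|\rho|^3\le4a^2$ wherever $\rho<0$. Thus $\rho^3\ge|\rho|^3-8a^2$ everywhere, and
\[
M(v)\ge\int_{\R^n}\tfrac12|\nabla v|^2+\tfrac\gamma4\rho^2+\tfrac\beta6|\rho|^3+\tfrac23a^2\,dx .
\]
Finally, $|v|^4=(\rho-2a)^2\le2\rho^2+8a^2$.
\end{proof}

\begin{lemma}\label{L:growth}
Let $v$ be a solution on $[0,\tau]$ that belongs to $X([0,\tau])$. Then $E(v(t))$ is constant, and $M(v(t))\le e^{Ct}M(v(0))$ with $C=C(n,\gamma)$.
\end{lemma}

\begin{proof}
Let $\phi_\eps$ be a standard mollifier on $\R^n$ and put $v_\eps=\phi_\eps*v$. By \eqref{reg}, $\partial_tv_\eps\in C([0,\tau];H^1)$. Since $-\Delta v_\eps=i\partial_tv_\eps-\phi_\eps*F(v)$ and $\langle ih,h\rangle=0$, the chain rule gives
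\[
\frac{d}{dt}E(v_\eps)=\big\langle F(v_\eps)-\phi_\eps*F(v),\,\partial_tv_\eps\big\rangle .
\]
As $\eps\to0$, we have $v_\eps\to v$ in $X([0,\tau])$, and $v_\eps(t)\to v(t)$ in $\E$ for each $t$. By \eqref{Fest} and H\"older's inequality, $F(v)\in L^1_tH^1_x$, and both $F(v_\eps)$ and $\phi_\eps*F(v)$ converge to $F(v)$ in that space. By \eqref{reg}, $\partial_tv_\eps$ stays bounded in $L^\infty_tH^{-1}_x$. Integrating in time and letting $\eps\to0$ gives $E(v(t))=E(v(0))$.

Next, $a\in C_tH^1_x\cap C^1_tH^{-1}_x$ and $\partial_ta=-\Delta b+(\gamma\rho+\beta\rho^2)b$. Therefore
\[
\frac{d}{dt}M(v)=4\langle\partial_ta,a\rangle=4\int_{\R^n}\nabla a\cdot\nabla b+\gamma ab\rho+\beta ab\rho^2\,dx .
\]
From $|ab|\le|v|^2\le2+2|u|^2=4+2\rho$ we get
\[
|ab\rho|\le|v|^4+\rho^2\qquad\text{and}\qquad|ab|\rho^2\le4\rho^2+2|\rho|^3 .
\]
Lemma~\ref{L:coercive} now gives $\frac d{dt}M(v)\lesssim M(v)$, and we conclude by Gronwall's inequality.
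\end{proof}

\subsection{Global existence}
The main step is a local result whose lifespan depends only on the size of the data.

\begin{proposition}\label{P:local}
For every $A>0$ there exist $T\in(0,1]$, $\delta>0$, and $C_A<\infty$ with the following property. If $\|v_0\|_\E\le A$ and $\|\tilde v_0-v_0\|_\E\le\delta$, then \eqref{eq} has solutions $v,\tilde v$ on $[0,T]$ with data $v_0,\tilde v_0$ such that
\[
\|v\|_{X([0,T])}\le C_A\qquad\text{and}\qquad
\|v-\tilde v\|_{L^\infty([0,T];\E)}\le C_A\|v_0-\tilde v_0\|_\E .
\]
\end{proposition}

\begin{proof}
Let $w$ be given by Theorem~\ref{T:crit} with $w_0=v_0$. We will choose first $\eta=\eta(n,\gamma)>0$ and then $T\le1$. By \eqref{wbound}, we can cut $[0,T]$ into $J:=\lceil(L/\eta)^q\rceil$ intervals $I_1,\dots,I_J$, numbered from left to right, so that
\[
\int_{I_j}(1+\|w(t)\|_Y)^q\,dt\le\eta^q\qquad\text{for each }j.
\]
Note that $J$ does not depend on $T$. Define
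\[
\|z\|_*:=\sum_{j=1}^J2^{-j}\|z\|_{X(I_j)},\qquad
B:=\big\{v\in X([0,T]):\|v-w\|_*\le2^{-J}\eta\big\}.
\]
Since $2^{-J}\|z\|_{X([0,T])}\le\|z\|_*\le\|z\|_{X([0,T])}$, the ball $B$ is complete. We claim that for $\|f-v_0\|_\E\le\delta$, the map
\[
\Gamma_fv:=e^{it\Delta}f+\D F(v)
\]
is a contraction of $(B,\|\cdot\|_*)$ into itself.

Every $v\in B$ satisfies $\|v-w\|_{X(I_k)}\le\eta$, so $1+\|v(t)\|_Y$ has norm at most $2\eta$ in $L^q(I_k)$. By \eqref{Fest} and H\"older's inequality, for $v,\tilde v\in B$ and every $k$,
\begin{equation}\label{piece}
\|F(v)-F(\tilde v)\|_{L^1(I_k;H^1)}\lesssim\eta^{q-1}\|v-\tilde v\|_{X(I_k)}.
\end{equation}
To estimate $\Gamma_fv-\Gamma_f\tilde v$ on $I_j$, we apply Lemma~\ref{L:lin} on $I_1\cup\dots\cup I_j$. Exchanging the order of summation, we find
\begin{equation}\label{contract}
\|\Gamma_fv-\Gamma_f\tilde v\|_*
\le C\eta^{q-1}\sum_{j=1}^J2^{-j}\sum_{k=1}^j\|v-\tilde v\|_{X(I_k)}
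\le2C\eta^{q-1}\|v-\tilde v\|_* .
\end{equation}
Here $C$ depends only on $n$ and $\gamma$. We fix $\eta$ so that $2C\eta^{q-1}\le\frac12$. This also fixes $J=J(A)$.

It remains to see that $\Gamma_f$ moves the center of $B$ by at most half the radius. By \eqref{w},
\[
\Gamma_fw-w=e^{it\Delta}(f-v_0)+\D R(w).
\]
Lemma~\ref{L:lin}, \eqref{Rest}, and \eqref{wbound} give
\[
\|\Gamma_fw-w\|_*\lesssim\delta+\int_0^T(1+\|w(t)\|_Y)^{q-1}\,dt\le\delta+T^{1/q}L^{q-1}.
\]
We choose $\delta=\delta(A)$ and $T=T(A)$ so small that the left-hand side is at most $2^{-J-1}\eta$. The claim follows.

Let $v,\tilde v\in B$ be the fixed points of $\Gamma_{v_0}$ and $\Gamma_{\tilde v_0}$. By Lemmas~\ref{L:lin} and~\ref{L:nonlin} they lie in $C([0,T];\E)$, so they are solutions with the required data. Clearly $\|v\|_{X([0,T])}\le L+\eta$. By \eqref{contract} and Lemma~\ref{L:lin},
\[
\|v-\tilde v\|_*\le2\|e^{it\Delta}(v_0-\tilde v_0)\|_*\lesssim\|v_0-\tilde v_0\|_\E .
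\]
Summing \eqref{piece} over $k$ and using Lemma~\ref{L:lin} once more, we obtain $\|v-\tilde v\|_{L^\infty([0,T];\E)}\lesssim2^J\|v_0-\tilde v_0\|_\E$.
\end{proof}

Now fix $\tau>0$ and $A_0>0$. By Lemmas~\ref{L:coercive} and~\ref{L:growth}, there is $A=A(A_0,\tau)\ge A_0$ such that
\begin{equation}\label{apriori}
\|v(t)\|_\E\le A
\end{equation}
whenever $0\le t\le\tau$ and $v\in X([0,t])$ is a solution on $[0,t]$ with $\|v(0)\|_\E\le A_0$. We may therefore apply Proposition~\ref{P:local} at the times $0,T,2T,\dots$, always with the same $T=T(A)$. After finitely many steps we have a solution on $[0,\tau]$ that belongs to $X([0,\tau])$. Continuing from $v(\tau)$, $v(2\tau)$, and so on gives a solution on $[0,\infty)$. The symmetry $v(t)\mapsto\overline{v(-t)}$ takes care of negative times.

\subsection{Unconditional uniqueness}
Let $v$ and $\tilde v$ be any two solutions on $[0,\tau]$ with the same data. We do not assume that they belong to $X([0,\tau])$. By \eqref{reg}, the difference $\omega:=v-\tilde v$ lies in $C_tH^1_x\cap C^1_tH^{-1}_x$. Hence $\omega=\D g$, where $g:=F(v)-F(\tilde v)$ satisfies
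\[
|g|\lesssim(1+U^{q-1})|\omega|,\qquad U:=|v|+|\tilde v| .
\]
The set $\{U(t):0\le t\le\tau\}$ is compact in $L^{q+1}$, so
\[
\eps(K):=\sup_{0\le t\le\tau}\|U(t)\mathbf 1_{\{U(t)>K\}}\|_{L^{q+1}}\longrightarrow0\qquad\text{as }K\to\infty .
\]
Let $K\ge1$ and $0<\sigma\le\tau$. On $[0,\sigma]\times\R^n$, Lemma~\ref{L:Str} and H\"older's inequality give
\begin{align*}
\|\omega\|_{L^\infty_tL^2_x}+\|\omega\|_{L^2_tL^{q+1}_x}
&\lesssim\|g\mathbf 1_{\{U\le K\}}\|_{L^1_tL^2_x}+\|g\mathbf 1_{\{U>K\}}\|_{L^2_tL^{(q+1)/q}_x}\\
&\lesssim\sigma K^{q-1}\|\omega\|_{L^\infty_tL^2_x}+\eps(K)^{q-1}\|\omega\|_{L^2_tL^{q+1}_x}.
\end{align*}
The left-hand side is finite because $\omega\in C_tH^1_x$. Taking $K$ large and then $\sigma$ small shows that $\omega=0$ on $[0,\sigma]$. The same $K$ and $\sigma$ work from any starting time in $[0,\tau]$ at which $\omega$ vanishes, so $\omega=0$ on $[0,\tau]$. Negative times follow by symmetry.

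It remains to record the dependence on the data. By uniqueness, the estimate in Proposition~\ref{P:local} is an estimate for the solution map. Cut the segment between two data into pieces of length at most $\delta$. This shows that the solution map is $C_A$-Lipschitz from the ball $\{\|v_0\|_\E\le A\}$ to $C([0,T];\E)$. In view of \eqref{apriori}, applying this $\lceil\tau/T\rceil$ times gives Lipschitz dependence on $[0,\tau]$ for data of norm at most $A_0$, and by symmetry on $[-\tau,0]$. Theorems~\ref{T:GP} and~\ref{T:CQ} are proved. \qed

\begin{remark}
The argument also recovers the spacetime bounds of \cite{KOPV}. It bounds $F(v)$ in $L^1(I;H^1)$ for every compact interval $I$, so Lemma~\ref{L:Str} bounds $\nabla v$ in every admissible space $L^p_tL^m_x(I\times\R^n)$. For \eqref{GP}, the conserved energy alone controls $\|v\|_\E$, since $\|v\|_{L^4}\lesssim\|\nabla v\|_{L^2}$ and $2a=\rho-|v|^2$. In that case the bounds depend only on $E(v_0)$ and $|I|$.
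\end{remark}

\end{document}
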